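# A Simple Efficient PTAS for Stochastic Load Balancing with Poisson Jobs

Claude

*Autonomous unpublished manuscript*

## Abstract

We give a short, self-contained proof of the theorem of De, Khanna, Li and Nikpey (ICALP'20) that stochastic load balancing with Poisson jobs has an efficient PTAS. Our algorithm is deterministic and runs in time $2^{\tilde O(1/\epsilon^2)}+O(n\log^2 n)$, where $n$ is the number of jobs and $\epsilon$ is the error. The earlier bound was doubly exponential in $1/\epsilon$.

The proof rests on one observation: the expected maximum load is a concave function of the numbers of machines carrying each load. After rounding, an optimal assignment can therefore be found on a short list that is built without looking at the objective. No focusing effect, dynamic program or integer programming solver is needed.

## 1 Introduction

In *load balancing*, $n$ jobs are distributed over $m$ identical machines so that the largest total size on a machine is as small as possible. The problem is NP-hard. It has a polynomial-time approximation scheme (PTAS) [HS87], and even an *efficient* one, in which the exponent of $n$ does not depend on the error [AAWY98, JKV16].

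In *stochastic load balancing*, the sizes are independent random variables $\mathbf W_1,\dots,\mathbf W_n$ with known distributions. A partition $J_1,\dots,J_m$ of the jobs is fixed before the sizes are seen, and its cost is

$$L=\mathbf E\Big[\max_{j\in[m]}\sum_{i\in J_j}\mathbf W_i\Big].$$

Kleinberg, Rabani and Tardos [KRT00] achieved a constant approximation factor for arbitrary distributions. For Poisson jobs, Goel and Indyk [GI99] achieved factor 2. De, Khanna, Li and Nikpey [DKLN20] then found an efficient PTAS with running time $2^{2^{O(1/\epsilon^2)}}+O(n\log^2 n\log\log^2 n)$.

Ibrahimpur and Swamy [IS21] later reduced Poisson load balancing, under any monotone symmetric norm, to deterministic minimum-norm load balancing. Their reduction is randomized and gives a PTAS on identical machines. It does not give the deterministic, nearly linear bound of [DKLN20]. We prove the theorem of [DKLN20] in the following stronger form.

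**Theorem 1.1.** *There is a deterministic algorithm that takes $m$ machines, $n$ independent jobs $\mathbf W_i=\mathsf{Poi}(\lambda_i)$, and $0<\epsilon<1$, and returns an assignment of cost $L\le(1+\epsilon)L^*$, where $L^*$ is the optimal cost. Its running time is $2^{\tilde O(1/\epsilon^2)}+O(n\log^2 n)$.*

Here $\tilde O$ hides factors polylogarithmic in $1/\epsilon$. A singly exponential dependence on $1/\epsilon$ was raised as a possibility in [DKLN20].

### 1.1 Our techniques

Standard rounding leaves a bounded number of *configurations*, that is, ways to fill one machine. An assignment is then an integer solution of a linear system, with one variable $x_c$ counting the machines in configuration $c$. The obstacle is that the cost is not linear in $x$.

De et al. overcome this by locating the maximum of Poisson variables in each of five parameter regimes. They call the deterministic PTAS in two regimes, solve integer linear programs in the other three, and cover the remaining instances by dynamic programming.

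We do not linearize. The probability that no machine exceeds $t$ has the form $\prod_c p_{c,t}^{x_c}$, which is convex in $x$. Hence the cost is *concave* in $x$, and some optimal solution is not the midpoint of two other solutions. In such a solution the frequently used configurations are linearly independent. We can therefore guess the small entries of $x$ and obtain the large ones by Gaussian elimination. It remains to estimate the cost of each candidate, and one tail bound suffices for that.

The use of this concavity is, to our knowledge, new for the problem. The other ideas have the following sources, although we prove everything we use.

- The scaling inequality (Lemma 3.1) is proved for certain parameter ranges in [DKLN20]. Its general form is the subhomogeneity property of [IS21].
- The exchange inequality (Lemma 3.2) is due to [GI99].
- The treatment of big jobs and the rounding (Lemmas 4.1 and 4.2) follow [HS87, AAWY98], as does [DKLN20].
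- Minimizing a concave function by listing the vertices of an integer hull is a known method. See [HL83, CHKM92] for the vertex bounds, and [BJK21, AH26] for enumeration independent of the right-hand side. Lemma 4.3 is an elementary version of it, and its support bound is the pigeonhole argument of Eisenbrand and Shmonin [ES06].

### 1.2 Organization

Section 2 fixes notation. Section 3 proves four inequalities for the expected maximum of Poisson variables. Section 4 gives the algorithm and its analysis.

## 2 Preliminaries

We call $\lambda_i$ the *size* of job $i$, and $\mu_j=\sum_{i\in J_j}\lambda_i$ the *load* of machine $j$. A sum of independent Poisson variables is Poisson, so an assignment with load vector $\vec\mu=(\mu_1,\dots,\mu_m)$ has cost

$$F(\vec\mu)=\mathbf E\Big[\max_j\mathsf{Poi}(\mu_j)\Big],$$

where the variables are independent. The function $F$ is symmetric. It is nondecreasing in each coordinate, since raising a mean adds an independent nonnegative variable. Also $F(\vec\mu)\ge\max_j\mu_j$.

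We use three textbook facts about $\mathbf X=\mathsf{Poi}(\nu)$:

- Keeping each of its units independently with probability $p$ gives $\mathsf{Poi}(p\nu)$.
- $\mathbf E[e^{\delta\mathbf X}]=\exp(\nu(e^\delta-1))$.
- $\mathbf E[\mathbf X\,\mathbf 1_{\mathbf X>T}]=\nu\Pr[\mathbf X\ge T]$ for every integer $T\ge0$.

Throughout, logarithms are to base 2, and

$$k=\lceil16/\epsilon\rceil,\qquad \delta=1/k\le1/16,\qquad h=k^2\lceil\log(km)\rceil .$$

As in [DKLN20], arithmetic operations and comparisons take unit time. We never evaluate a transcendental function. On rational input, all numbers we compute have bit length polynomial in the input length and $1/\epsilon$.

## 3 Scaling, Concavity and Truncation Results for Maximum of Poissons

**Lemma 3.1 (Scaling).** *If $\alpha\ge1$, then $F(\alpha\vec\mu)\le\alpha F(\vec\mu)$.*

*Proof.* Take independent $\mathbf Y_j=\mathsf{Poi}(\alpha\mu_j)$, and keep each unit independently with probability $1/\alpha$. This leaves independent variables $\mathbf X_j=\mathsf{Poi}(\mu_j)$. Conditioned on $\mathbf Y=(\mathbf Y_1,\dots,\mathbf Y_m)$,

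$$\mathbf E[\max_j\mathbf X_j\mid\mathbf Y]\ \ge\ \max_j\mathbf E[\mathbf X_j\mid\mathbf Y]\ =\ \max_j\mathbf Y_j/\alpha .$$

Now take expectations. ∎

**Lemma 3.2 (Exchange).** *If $u\ge v\ge0$ and $\lambda\ge0$, then*

$$F(u,v+\lambda,\mu_3,\dots,\mu_m)\le F(u+\lambda,v,\mu_3,\dots,\mu_m).$$

*Proof.* Take independent Poisson variables $\mathbf X_1,\mathbf X_2,\mathbf D,\mathbf W$ with means $v,v,u-v,\lambda$. Let $\mathbf Z$ be the maximum over machines $3,\dots,m$, or 0 if $m=2$. For every outcome, the function

$$g(y)=\max\{\mathbf X_1+y,\ \mathbf X_2+\mathbf D+\mathbf W-y,\ \mathbf Z\}$$

is convex, so $g(\mathbf D)+g(\mathbf W)\le g(0)+g(\mathbf D+\mathbf W)$. Both terms on the left have expectation $F(u,v+\lambda,\dots)$. Both terms on the right have expectation $F(u+\lambda,v,\dots)$. ∎

**Lemma 3.3 (Concavity).** *Suppose the multiplicity of each value in $\vec\mu$ is the average of its multiplicities in $\vec\mu\,'$ and $\vec\mu\,''$. Then $F(\vec\mu\,')+F(\vec\mu\,'')\le2F(\vec\mu)$.*

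*Proof.* Put $P_t(\vec\mu)=\prod_j\Pr[\mathsf{Poi}(\mu_j)\le t]$, so that $F=\sum_{t\ge0}(1-P_t)$. By the hypothesis and the AM–GM inequality,

$$P_t(\vec\mu)=\sqrt{P_t(\vec\mu\,')P_t(\vec\mu\,'')}\le\tfrac12\big(P_t(\vec\mu\,')+P_t(\vec\mu\,'')\big).$$

Subtract both sides from 1 and sum over $t$. ∎

To compare assignments we need a finite formula that approximates $F$. Let $S_t(\nu)=\sum_{i=0}^t\nu^i/i!$ and $M=\max_j\mu_j$, and define

$$\widetilde F(\vec\mu)=\begin{cases}M&\text{if }M\ge h,\\[4pt]\displaystyle\sum_{t=0}^{2h-1}\Big(1-\prod_{j=1}^m\frac{S_t(\mu_j)}{S_{2h}(\mu_j)}\Big)&\text{if }M<h.\end{cases}\tag{1}$$

**Lemma 3.4 (Truncation).** *For every $\vec\mu$, we have $\widetilde F(\vec\mu)\le F(\vec\mu)\le(1+4\delta)\widetilde F(\vec\mu)$.*

*Proof.* Let $\mathbf X_j=\mathsf{Poi}(\mu_j)$ be independent, and let $\mathbf Y=\max_j\mathbf X_j$. Put $H=\max\{M,h\}$ and let $T\ge(1+2\delta)H$ be an integer. Markov's inequality and $e^\delta-1\le\delta+\delta^2$ give

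$$\Pr[\mathbf X_j\ge T]\le e^{(\delta+\delta^2)H-\delta T}\le e^{-\delta^2h}\le\delta/m .$$

Since $\mathbf Y\mathbf 1_{\mathbf Y>T}\le\sum_j\mathbf X_j\mathbf 1_{\mathbf X_j>T}$, it follows that

$$F(\vec\mu)\le\mathbf E[\mathbf Y\mathbf 1_{\mathbf Y\le T}]+\sum_j\mu_j\Pr[\mathbf X_j\ge T]\le\mathbf E[\mathbf Y\mid\mathbf Y\le T]+\delta M.\tag{2}$$

If $M\ge h$, take $T=\lceil(1+2\delta)M\rceil$. As $\delta M\ge1$, we have $T\le(1+3\delta)M$, so (2) gives $M\le F\le(1+4\delta)M$.

If $M<h$, take $T=2h$. The sum in (1) equals $\sum_{t<T}\Pr[\mathbf Y>t\mid\mathbf Y\le T]=\mathbf E[\mathbf Y\mid\mathbf Y\le T]$, which is at most $F$. By (2) and $M\le F$, we get $F\le\widetilde F/(1-\delta)\le(1+4\delta)\widetilde F$. ∎

## 4 An Efficient Polynomial-time Approximation Scheme

Jobs of size 0 can go anywhere, so we discard them. If $n\le m$, one job per machine is optimal in every outcome. From now on, $n>m$ and $\lambda_1\ge\dots\ge\lambda_n>0$.

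### 4.1 Big jobs and rounding

Let $b\ge0$ be the smallest integer such that

$$\lambda_{b+1}\le\mu,\qquad\text{where }\ \mu=\frac1{m-b}\sum_{i>b}\lambda_i .$$

The value $m-1$ satisfies this condition, so $b<m$. Jobs $1,\dots,b$ are *big* and the others are *small*.

**Lemma 4.1.** *In some optimal assignment, each big job is alone on its machine, and the other $m-b$ machines have loads in $[\mu/2,2\mu]$.*

Call a small job *tiny* if its size is below $\delta\mu$. Collect the tiny jobs one by one into *bundles*, closing a bundle as soon as its total size reaches $\delta\mu$. Every bundle has size below $2\delta\mu$, and only the last can have size below $\delta\mu$. An *item* is a bundle or a small job that is not tiny. All items have size at most $\mu$.

Let $\pi_r=\delta\mu(1+\delta)^{r-1}$ for $r=1,\dots,d$, where $d=O(k\log k)$ is the first index with $\pi_d\ge\mu$. Round each item's size up to the nearest $\pi_r$, and let $n_r$ be the number of items of rounded size $\pi_r$.

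A *configuration* is a vector $c\in\mathbb Z_{\ge0}^d$ with $\sum_rc_r\pi_r\le3\mu$. It holds at most $3k$ items, so the set $Q$ of configurations has $|Q|\le(d+1)^{3k}$. Let $A$ be the $(d+1)\times|Q|$ matrix with columns $(c,1)$ for $c\in Q$. Each column has $\ell_1$-norm at most $4k$.

A *plan* is a vector $x\in\mathbb Z_{\ge0}^Q$ with

$$Ax=(n_1,\dots,n_d,\ m-b).\tag{3}$$

It describes an assignment in which the big jobs are alone and $x_c$ of the other machines receive configuration $c$. The rounded load vector $\vec\mu(x)$ of this assignment consists of $\lambda_1,\dots,\lambda_b$, together with $x_c$ copies of $\sum_rc_r\pi_r$ for each $c$. Since sizes were rounded up, its true cost is at most $F(\vec\mu(x))$.

**Lemma 4.2.** *Some plan $x$ satisfies $F(\vec\mu(x))\le(1+8\delta)L^*$.*

### 4.2 Our PTAS

Let $R=(4k)^{d+1}$, and let $s$ be the largest integer with $2^s\le(4ks+1)^{d+1}$. Then $s=O(d\log(dk))=\tilde O(k)$. Call a plan $x$ *basic* if

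1. the columns of $A$ with $x_c\ge R$ are linearly independent, and
2. at most $s$ entries of $x$ are nonzero.

**Lemma 4.3.** *The minimum of $F(\vec\mu(x))$ over all plans is attained at a basic plan. The basic plans can be listed in time $2^{\tilde O(k^2)}$.*

> **Algorithm 1.**
> 1. Give each big job its own machine. Bundle and round the small jobs.
> 2. List the basic plans, and choose one, $x$, that minimizes $\widetilde F(\vec\mu(x))$.
> 3. Distribute the items over the other $m-b$ machines according to $x$.

### 4.3 Proof of Theorem 1.1

We derive the theorem from Lemmas 4.1–4.3, and prove these lemmas afterwards.

*Approximation.* Let $x$ be the chosen plan, and let $x^*$ be the optimal basic plan from Lemma 4.3. By Lemma 3.4 and the choice of $x$,

$$L\le F(\vec\mu(x))\le(1+4\delta)\widetilde F(\vec\mu(x))\le(1+4\delta)\widetilde F(\vec\mu(x^*))\le(1+4\delta)F(\vec\mu(x^*)).$$

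By Lemma 4.2, this is at most $(1+4\delta)(1+8\delta)L^*\le(1+14\delta)L^*\le(1+\epsilon)L^*$.

*Running time.* Sorting and Steps 1 and 3 take time $O(n\log n+nd)$.

For a given $\nu$, the values $S_0(\nu),\dots,S_{2h}(\nu)$ take $O(h)$ operations. The factors that the big jobs contribute to the products in (1) are the same for all plans, so we multiply them out once, in time $O(nh)$. A basic plan has at most $s$ other distinct loads. With repeated squaring, (1) then costs $O(sh\log n)$ per plan. Since $d=O(h)$, the total time is

$$O(nh)+N\log^2n,\qquad\text{where }N=2^{\tilde O(k^2)}.$$

The second term is at most $N^2+\log^4n$. The first is $O(nk^2\log(kn))$. This is $O(n\log^2n)$ if $k^2\le\log n$, and it is $2^{O(k^2)}$ otherwise, because then $n<2^{k^2}$. ∎

#### 4.3.1 Proof of Lemma 4.1

Among the optimal assignments, choose one that minimizes $\sum_j\mu_j^2$, and let $\ell$ be its smallest load. We claim:

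$$\text{removing any job from its machine leaves a load of at most }\ell\text{ there.}\tag{4}$$

Suppose that removing job $i$ leaves a load $u>\ell$. Move job $i$ to a machine of load $\ell$. By Lemma 3.2 the cost does not rise, while $\sum_j\mu_j^2$ falls by $2\lambda_i(u-\ell)>0$. This contradiction proves (4).

Let $i\le b$, and assume inductively that jobs $1,\dots,i-1$ are alone. The other $m-i+1$ machines share jobs $i,\dots,n$. By the minimality of $b$, their average load is below $\lambda_i$, so $\ell<\lambda_i$. If job $i$ shared its machine, removing another job from that machine would violate (4). Hence every big job is alone.

The remaining machines have average load $\mu$, so $\ell\le\mu$. Their jobs have size at most $\mu$, so by (4) their loads are at most $2\mu$. If none of these loads exceeds $\mu$, they all equal $\mu$. Otherwise, one of these machines has load above $\mu$ and therefore holds at least two jobs. Removing its smallest job leaves more than $\mu/2$, so $\ell>\mu/2$ by (4). ∎

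#### 4.3.2 Proof of Lemma 4.2

Start from the assignment of Lemma 4.1. Let $\tau_j$ be the total size of the tiny jobs on machine $j$, and remove all tiny jobs. Visit the machines in turn, adding bundles to machine $j$ while its bundles total less than $\tau_j$ and unplaced bundles remain. The bundles have total size $\sum_j\tau_j$, so all are placed. Machine $j$ receives at most $\tau_j+2\delta\mu$, and machines with big jobs receive nothing.

Rounding multiplies each item's size by at most $1+\delta$, except that the last bundle may grow by up to $\delta\mu$. Consider a machine without a big job, with original load $\mu_j\in[\mu/2,2\mu]$. Its new rounded load is at most

$$(1+\delta)(\mu_j+2\delta\mu)+\delta\mu\ \le\ (1+7\delta+4\delta^2)\mu_j\ \le\ (1+8\delta)\mu_j\ \le\ 3\mu .$$

So each such machine holds a configuration, and counting the configurations gives a plan $x$. No load has grown by a factor of more than $1+8\delta$. Monotonicity and Lemma 3.1 give $F(\vec\mu(x))\le(1+8\delta)L^*$. ∎

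#### 4.3.3 Proof of Lemma 4.3

There are finitely many plans, and at least one by Lemma 4.2. Among those minimizing $F(\vec\mu(x))$, let $x$ be the lexicographically largest. We claim:

$$\text{no nonzero }z\in\mathbb Z^Q\text{ satisfies }Az=0\text{ and }|z_c|\le x_c\text{ for all }c.\tag{5}$$

For such a $z$, both $x+z$ and $x-z$ would be plans. Lemma 3.3 would give

$$F(\vec\mu(x+z))+F(\vec\mu(x-z))\le2F(\vec\mu(x)),$$

so both would be optimal. One of them is lexicographically larger than $x$, which proves (5). We now check that $x$ is basic.

*Condition 1.* Suppose the columns with $x_c\ge R$ are dependent. Take a minimal dependent subset, consisting of $r+1$ columns of rank $r\le d+1$. By Cramer's rule, applied to $r$ independent rows, these columns satisfy a nontrivial linear relation whose coefficients are, up to sign, $r\times r$ minors of $A$. The absolute value of a determinant is at most the product of the $\ell_1$-norms of its columns. So the coefficients are integers of absolute value at most $(4k)^r\le R$, contradicting (5).

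*Condition 2.* Suppose $x$ has $q$ nonzero entries. The $2^q$ subset sums of the corresponding columns are distinct, since two equal sums would give a vector $z\in\{-1,0,1\}^Q$ violating (5). These sums lie in $\{0,\dots,4kq\}^{d+1}$. Hence $2^q\le(4kq+1)^{d+1}$, and so $q\le s$.

*Listing.* Try every way of choosing at most $s$ configurations and giving each a label from $\{1,\dots,R-1,\star\}$. Set $x_c=0$ for the configurations not chosen, and set $x_c$ equal to the label when the label is a number. If the starred columns are linearly independent, then (3) has at most one solution for the starred entries. Gaussian elimination finds it in $\mathrm{poly}(k)$ operations. Keep $x$ if the solution exists and its starred entries are integers that are at least $R$.

This produces exactly the basic plans. Since $s$, $\log|Q|$ and $\log R$ are all $\tilde O(k)$, the number of trials is at most $(|Q|R+1)^s=2^{\tilde O(k^2)}$. ∎

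**Remark 4.4.** Condition 2 serves only to improve the running time. Without it there are $(R+1)^{|Q|}=2^{2^{\tilde O(k)}}$ trials, which already gives the bound of [DKLN20].
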